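\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Un}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\toep}{\mathsf{T}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{A converse of the fluctuation theorem for thermal quantum semigroups}
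\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy exchanged between a finite quantum system and several thermal baths obeys the conservation of energy and the fluctuation relation. We prove that, for thermal quantum Markov semigroups, its long-time statistics obey no other universal law. Any smooth function of the counting fields and of the temperatures which is convex in the counting fields and satisfies these two laws is a limit, with all its derivatives, of cumulant generating functions of autonomous machines. These machines consist of qubits, each thermalized by one bath, with time-independent four-body interactions that conserve the energy. In particular, any mean fluxes with positive entropy production, any nondegenerate covariance and any finite list of higher cumulants are attained exactly. In contrast, we show that the classical quadratic bound on large deviations holds whenever the stationary state commutes with the Hamiltonian.
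\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system in contact with baths at different temperatures carries energy fluxes, and these fluxes fluctuate. Two general laws are known for their statistics. The first is the conservation of energy \cite{AGMT}. The second is the fluctuation relation \cite{GC,LS}, established for quantum Markov semigroups in \cite{DRM,JPW}. It contains the second principle, the Green--Kubo and Onsager relations, and infinitely many identities between nonlinear response coefficients \cite{AG,SU,FB}. Classical Markov jump processes obey a further law, the thermodynamic uncertainty relation \cite{BS15,GHPE}: a flux of mean $J$ has variance at least $2J^2/\Sigma$, where $\Sigma$ is the entropy production.

Much work has gone into finding what replaces this last law for quantum machines. The classical inequality fails \cite{AS}, as has now been observed experimentally \cite{Sun}. It can fail by an arbitrarily large factor, both in coherent conductors \cite{TGL} and in autonomous clocks \cite{Meier}. For non-interacting fermions there are substitutes which involve only the fluxes, their fluctuations and the entropy production \cite{BrS1,BrS2,AcS}. For general Lindblad dynamics, the substitutes in \cite{VS,Vu} contain an additional term which depends on the model. These results leave open whether all quantum machines obey some further constraint on the statistics of the fluxes alone.

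For the mean fluxes at fixed temperatures, the question was settled by Andr\'eys \cite{And}. He considers semigroups with generator
\[
\call=\ii[H,\bullet]+\sum_{i=1}^n\call_i ,
\]
where $H$ commutes with an energy $K$ and $\call_i$ satisfies detailed balance with respect to $e^{-\beta_iK}$. By combining copies of the quantum fridge of \cite{LPS}, he attains any fluxes with $\sum J_i=0$ and $\sum\beta_iJ_i>0$. He also shows that quasi-free fermionic machines obey additional constraints, and computes their cumulant generating function
\begin{equation}\label{eq:e}
e(\alpha,\beta)=\lim_{t\to\infty}\frac1t\log\mathbb{E}\big(e^{\alpha\cdot N_t}\big),
\end{equation}
where $N_t^i$ is the energy received by the $i$-th bath up to time $t$.

The main contribution of this article is to solve the same inverse problem for the whole function $e$, that is, for all fluctuations and all temperatures at once.

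\vspace{0.3cm}
In the second section we prove (Theorem \ref{theo:main}) that the $C^\infty$ closure of the set of functions \eqref{eq:e} consists exactly of the smooth functions which are convex in $\alpha$ and satisfy
\[
e(\alpha+s(1,\dots,1),\beta)=e(\alpha,\beta),\qquad e(0,\beta)=e(-\beta,\beta)=0 .
\]
For time-reversal invariant machines, the only additional condition is the Gallavotti--Cohen symmetry $e(-\alpha-\beta,\beta)=e(\alpha,\beta)$. It is enough to use the same ingredients as in the quantum fridge, with four-body instead of three-body interactions.

The proof first builds a cycle, which thermalizes a register of qubits and then permutes its basis states. The cycle is made autonomous by a finite clock which exchanges no energy with the baths, and the interactions are then broken into four-body terms. Each step has an ancestor. For a single thermal operation with a work storage, the sufficiency of a fluctuation identity appears in \cite{AMOP}. Replacing a periodic drive by a clock is the idea of \cite{How,WSO}, and Pietzonka \cite{Pie} used an oscillator at equilibrium to beat the uncertainty relation. Strongly damped ancillas are used for simulation in \cite{Kes,ZMC}, and mediator qubits in \cite{OT}. The new difficulties are that one permutation must serve for all temperatures, and that the clock must remain reliable even on exponentially rare trajectories.

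In the third section we draw the consequences. Finitely many cumulants and response coefficients can be prescribed exactly (Theorems \ref{theo:jets} and \ref{theo:cumulants}). Every finite convex rate function with the Gallavotti--Cohen symmetry can be approached, and so can every smooth dependence of the mean fluxes on the temperatures which is compatible with the two principles. Finally, we show that stationary coherence is necessary for this freedom: if the stationary state commutes with $H$, the quadratic bound of \cite{GHPE} holds, even with degenerate levels and non-commuting jumps (Theorem \ref{theo:commuting}).

\section{The attainable cumulant generating functions}

The following notations are used throughout.
\begin{itemize}
\item There are $n\geq2$ baths. We write $\mathbf 1=(1,\dots,1)$ and $E=\mathbf 1^\perp\subset\R^n$, and $\bar x$ is the orthogonal projection of $x\in\R^n$ on $E$. We abbreviate $w=(\alpha,\beta)$.
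\item $\LL=\Z^n\cap E$. Its basis vector $b_j$, for $1\leq j<n$, is the $j$-th unit vector minus the $n$-th.
\item Convergence in $C^\infty$ means locally uniform convergence of all derivatives.
\item All Hilbert spaces are finite-dimensional, and $\norm{\cdot}$ is the operator norm. Recall that $\norm{\Phi}=\norm{\Phi(\Un)}$ for a positive map $\Phi$.
\end{itemize}

\subsection{Thermal machines}

\begin{defi}
A \emph{machine} consists of two commuting self-adjoint operators $H,K$ and of finitely many jump operators $L_a$. Each jump has a bath $i(a)$, an energy $\delta_a\in\R$ and a real-analytic rate $\gamma_a(\beta)>0$. There is an involution $a\mapsto a'$ with $i(a')=i(a)$ and
\[
[K,L_a]=-\delta_aL_a,\qquad L_{a'}=L_a^*,\qquad \delta_{a'}=-\delta_a,\qquad \gamma_{a'}=e^{-\beta_{i(a)}\delta_a}\gamma_a .
\]
The \emph{deformed generator} is
\[
\call_w(A)=\ii[H,A]+\sum_a\gamma_a(\beta)\Big(e^{\alpha_{i(a)}\delta_a}L_a^*AL_a-\tfrac12\{L_a^*L_a,A\}\Big).
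\]
We require the semigroup obtained at $\alpha=0$ to be positivity improving for every $\beta$. The machine is \emph{time-reversal invariant} (TRI) if $H$, $K$ and the $L_a$ are real in some orthonormal basis.
\end{defi}

The thermal repeated interaction models of \cite{And} have generators of this form. Only the rates depend on the temperatures.

We recall some standard facts \cite{EHK,JPW}. The spectral radius of a positivity improving map is an algebraically simple eigenvalue, with positive definite left and right eigenvectors. The semigroup is positivity improving as soon as the $L_a$ generate the full matrix algebra, and by the Dyson expansion this property does not depend on $\alpha$. In the jump unraveling, the jump $a$ adds $\delta_a$ to $N_t^{i(a)}$, and $\mathbb E(e^{\alpha\cdot N_t})=\Tr(\rho_0e^{t\call_w}(\Un))$. Thus $e(w)$ is the largest real eigenvalue of $\call_w$. It is simple, and
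\begin{equation}\label{eq:apriori}
|e(w)|\leq\norm{\call_w(\Un)} .
\end{equation}
The \emph{cumulants} are the derivatives of $e$ in $\alpha$ at $\alpha=0$, the first two being the mean flux $J$ and the covariance $D$. The variable $N_t/t$ satisfies a large deviation principle whose rate function $I$ is the Legendre transform of $e(\cdot,\beta)$.

\begin{defi}
A smooth function $e:\R^n\times\R^n\to\R$ is \emph{admissible} if it is convex in $\alpha$ and
\[
e(\alpha+s\mathbf 1,\beta)=e(\alpha,\beta),\qquad e(0,\beta)=e(-\beta,\beta)=0
\]
for all $\alpha,\beta,s$. It is \emph{symmetric} if moreover $e(-\alpha-\beta,\beta)=e(\alpha,\beta)$.
\end{defi}

The next proposition is known (see \cite{JPW}); we include the short proof.

\begin{prop}\label{prop:nec}
The generating function of a machine is admissible. It is symmetric if the machine is TRI.
\end{prop}

\begin{proof}
A simple eigenvalue is analytic, and convexity follows from \eqref{eq:e} and H\"older's inequality. The map $A\mapsto e^{sK/2}Ae^{sK/2}$ conjugates $\call_{\alpha,\beta}$ to $\call_{\alpha+s\mathbf 1,\beta}$. Exchanging $a$ and $a'$ shows that the Hilbert--Schmidt adjoint $\call_{\alpha,\beta}^*$ is $\call_{-\alpha-\beta,\beta}$ with $H$ replaced by $-H$. Hence $\call_{0,\beta}(\Un)=\call^*_{-\beta,\beta}(\Un)=0$, which gives the two zeros. For a TRI machine, complex conjugation of matrices changes the sign of the Hamiltonian term and nothing else, which gives the symmetry.
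\end{proof}

\subsection{Qubit machines and the converse theorem}

\begin{defi}
A \emph{qubit machine} acts on a finite set of qubits, with $K=\sum_q\epsilon_q\kb11_q$ and $\epsilon_q\in\{0,1\}$. The qubit $q$ is \emph{active} if $\epsilon_q=1$ and \emph{neutral} otherwise. Each qubit is attached to one bath, which resets it to its Gibbs state at a constant rate $\gamma_q>0$. That is, the jumps are the $\kb uv_q$, with rate $\gamma_q$ times the Gibbs weight of $u$. The machine is \emph{four-body} if $H$ is a sum of terms which commute with $K$ and act on at most four qubits.
\end{defi}

A qubit machine is always positivity improving.

\begin{theo}\label{theo:main}
A function is a $C^\infty$ limit of generating functions of machines if and only if it is admissible. It is a $C^\infty$ limit of generating functions of TRI machines if and only if it is admissible and symmetric. In both cases the machines can be chosen to be four-body qubit machines.
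\end{theo}

Thus any property of $e$ which passes to $C^\infty$ limits and holds for all machines is a consequence of admissibility.

\begin{rem}
The statement is local in $\beta$, because an admissible function stays admissible when multiplied by a nonnegative smooth function of $\beta$. One may therefore restrict to any open set of temperatures.
\end{rem}

\begin{rem}
We do not bound the number of qubits or the strength of the couplings, and the interactions are not geometrically local. The theorem does not exclude inequalities which involve such quantities, or the total jump rate.
\end{rem}

Necessity follows from Proposition \ref{prop:nec}. For the rest of this section we fix an admissible $e$, a closed ball $W\subset\R^{2n}$ and an integer $k$, and we approximate $e$ in $C^k(W)$. Derivatives of eigenvalues will be controlled by the following lemma.

\begin{lem}\label{lem:zeros}
Let $F_j(z,w)$ be holomorphic in a complex neighbourhood of $[z_1,z_2]\times\{w_0\}$ and real for real arguments, and let $F_j\to F$ uniformly there. Assume that the largest zero of $F(\cdot,w_0)$ in $[z_1,z_2]$ is simple and lies in $(z_1,z_2)$. Then, for real $w$ near $w_0$, the largest zero of $F_j(\cdot,w)$ in $[z_1,z_2]$ converges in $C^\infty$ to that of $F(\cdot,w)$.
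\end{lem}

\begin{proof}
Take a small disc around the given zero. For large $j$ and complex $w$ near $w_0$, Rouch\'e's theorem gives exactly one zero of $F_j(\cdot,w)$ in the disc. There is none in $[z_1,z_2]$ to the right of the disc. This zero is holomorphic in $w$, is real for real $w$, and converges uniformly. Cauchy's estimates conclude.
\end{proof}

\subsection{The energy exchanged in one cycle}

We first approximate $e$ by the generating function of a random walk which makes one step every $T$ units of time. Let $\Omega\subset\R^n$ be an open ball containing all the $\beta$ that occur in $W$.

\begin{prop}\label{prop:law}
The function $e$ can be approximated in $C^k(W)$ by functions
\[
\frac1T\log\sum_{\zeta\in\zz}P_\beta(\zeta)e^{\alpha\cdot\zeta}.
\]
Here $T>0$, the set $\zz=-\zz\subset\LL$ is finite and contains $0$ and the $b_j$, and the weights $P_\beta(\zeta)>0$ are smooth in $\beta\in\Omega$ and satisfy
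\begin{equation}\label{eq:sumrule}
\sum_\zeta P_\beta(\zeta)=\sum_\zeta P_\beta(\zeta)e^{-\beta\cdot\zeta}=1 .
\end{equation}
If $e$ is symmetric, we can require $P_\beta(-\zeta)=e^{-\beta\cdot\zeta}P_\beta(\zeta)$.
\end{prop}

\begin{proof}
Put $\Lambda(\theta,\beta)=e(\theta-\beta/2,\beta)$ for $\theta\in E$. It vanishes at $\theta=\pm\bar\beta/2$, and it is even in $\theta$ in the symmetric case. Adding a small multiple of $|\theta|^2-|\bar\beta|^2/4$, we may assume that it is uniformly strongly convex in $\theta$. Its Legendre transform $\Lambda^*(\xi,\beta)$ is then smooth on $E\times\R^n$, with positive definite Hessian in $\xi$. We let $(\theta,\beta)$ vary in a large ball. Choose an even $\chi\in C_c^\infty(E)$, with $\chi\geq0$, equal to $1$ near $0$ and near all the corresponding values of $\xi=\nabla_\theta\Lambda$. Define
\[
\Lambda_T(\theta,\beta)=\frac1T\log\sum_{\zeta\in\LL}\chi(\zeta/T)\,e^{\theta\cdot\zeta-T\Lambda^*(\zeta/T,\beta)} .
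\]

{\bf Convergence of $\Lambda_T$:} Let $\Phi(v)=\Lambda^*(\xi+v,\beta)-\Lambda^*(\xi,\beta)-\theta\cdot v$ and
\[
g_T(v)=\chi(\xi+v/\sqrt T)\,e^{-T\Phi(v/\sqrt T)} .
\]
For all $(\theta,\beta)$ the function $\Phi$ vanishes to second order at $0$, and $\Phi(v)\geq c|v|^2$ on bounded sets. Hence $g_T$ and its derivatives in $(\theta,\beta)$ are bounded in the Schwartz space, uniformly in $T\geq1$. By Poisson summation, the sum defining $\Lambda_T$ is a constant times
\[
e^{T\Lambda}\,T^{(n-1)/2}\sum_{l\in\LL^*}\hat g_T(\sqrt T\,l)\,e^{-\ii Tl\cdot\xi},
\]
where $\LL^*$ is the reciprocal lattice. The term $l=0$ is bounded below and has bounded derivatives. The sum of the other terms decays faster than any power of $T$, with all its derivatives. So $\Lambda_T\to\Lambda$ in $C^\infty$ on the chosen ball.

{\bf Normalization:} For $\beta\in\overline\Omega$, consider the following equation in $s\in E$:
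\[
\int_{-1/2}^{1/2}\nabla_\theta\Lambda_T(s+t\bar\beta,\beta)\,dt=\int_{-1/2}^{1/2}\nabla_\theta\Lambda(t\bar\beta,\beta)\,dt .
\]
For large $T$ its Jacobian is uniformly positive definite on $|s|\leq1$. By the implicit function theorem it has a unique solution $s_T(\beta)$ there, and $s_T\to0$ in $C^\infty$. Taking the scalar product with $\bar\beta$ gives
\[
\Lambda_T(s_T+\bar\beta/2,\beta)=\Lambda_T(s_T-\bar\beta/2,\beta)=:c_T(\beta),
\]
and $c_T\to0$ in $C^\infty$. On $\zz=\{\zeta\in\LL:\chi(\zeta/T)>0\}$, set
\[
P_\beta(\zeta)=\chi(\zeta/T)\exp\big((s_T+\beta/2)\cdot\zeta-T\Lambda^*(\zeta/T,\beta)-Tc_T\big).
\]
Then \eqref{eq:sumrule} holds. The function in the statement is $\Lambda_T(\bar\alpha+\bar\beta/2+s_T,\beta)-c_T$, which tends to $e$. In the symmetric case $\Lambda^*$ and $\Lambda_T$ are even, so $s_T=0$, which gives the last assertion.
\end{proof}

We now realize $P_\beta$ with $n$ registers of $M$ active qubits, the $i$-th register being attached to the $i$-th bath. Let $K_i$ be the energy of the $i$-th register and $\mathbf K=(K_1,\dots,K_n)$. Let $\rho_\beta$ be the state proportional to $e^{-\beta\cdot\mathbf K}$.

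\begin{prop}\label{prop:perm}
Let $P_\beta$ be as in Proposition \ref{prop:law}. For large $M$ there is a permutation $U$ of the computational basis, independent of $\beta$ and commuting with $K=\sum K_i$, such that
\[
m_U(w):=\Tr\big(\rho_\beta\, e^{-\alpha\cdot\mathbf K}U^*e^{\alpha\cdot\mathbf K}U\big)\longrightarrow\sum_\zeta P_\beta(\zeta)e^{\alpha\cdot\zeta}
\]
in $C^k(W)$ as $M\to\infty$. In the symmetric case, $U$ can be chosen to be an involution.
\end{prop}

The idea is that each register is its own thermometer, since $K_i/M$ is close to $p_i=(1+e^{\beta_i})^{-1}$.

\begin{proof}
A \emph{circulation} is a finitely supported function $c:\Z^n\times\zz\to\Z$ such that $\sum_\zeta c(x,\zeta)=\sum_\zeta c(x-\zeta,\zeta)$ for all $x$. We view $c(x,\zeta)$ as a flow along an edge from $x$ to $x+\zeta$. Its transform $\hat c_\beta(\zeta)=\sum_xc(x,\zeta)e^{-\beta\cdot x}$ satisfies
\begin{equation}\label{eq:syz}
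\sum_\zeta\hat c_\beta(\zeta)(1-e^{-\beta\cdot\zeta})=0 .
\end{equation}
By \eqref{eq:sumrule}, so does $P_\beta$. Fix $\chi\in C_c^\infty(\Omega)$, with $0\leq\chi\leq1$, equal to $1$ near the values of $\beta$ occurring in $W$.

{\bf Decomposition into circulations:} We claim that there are finitely many circulations $c$ and functions $C_c\in C_c^\infty(\R^n)$ with
\begin{equation}\label{eq:decomp}
\chi(\beta)P_\beta=\sum_cC_c(\beta)\,\hat c_\beta .
\end{equation}
For $\zeta\in\zz$, let $c^\zeta$ be the edge $(0,\zeta)$ minus a path from $0$ to $\zeta$ made of edges $(x,b_j)$. An edge crossed backwards has weight $-1$. The vector $\chi P_\beta-\sum_\zeta\chi P_\beta(\zeta)\hat c^\zeta_\beta$ is supported on $\{b_1,\dots,b_{n-1}\}$; call its components $R_j$. With $u_j=1-e^{-\beta\cdot b_j}$, Equation \eqref{eq:syz} gives $\sum_jR_ju_j=0$.

Use $(u,\beta_n)\in(-\infty,1)^{n-1}\times\R$ as coordinates and define
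\[
C_{jl}(u,\beta_n)=\int_0^1t\,(\partial_{u_l}R_j-\partial_{u_j}R_l)(tu,\beta_n)\,dt .
\]
Since $\sum_lu_l\partial_{u_j}R_l=-R_j$, we have $\sum_lC_{jl}u_l=\int_0^1\frac{d}{dt}\big(tR_j(tu,\beta_n)\big)dt=R_j$. The square $(0,b_j)+(b_j,b_l)-(b_l,b_j)-(0,b_l)$ is a circulation whose transform equals $u_l$ at $b_j$ and $-u_j$ at $b_l$. These squares, for $j<l$ and with coefficients $C_{jl}$, account for the vector $R$. Multiplying all coefficients by a cutoff equal to $1$ on the support of $\chi$ proves \eqref{eq:decomp}.

{\bf A nonnegative circulation:} We now regard functions of $\beta$ as functions of $p\in(0,1)^n$. Let $g(x)=\prod_i\binom M{x_i}$ be the number of basis states with $\mathbf K=x$. For fixed $y$, the ratio $g(x-y)/g(x)$ is a rational function of $p=x/M$ and $1/M$, equal to $e^{-\beta\cdot y}$ at $1/M=0$. Choose $\psi\in C_c^\infty((0,1)^n)$, with $\psi\geq0$, equal to $1$ near the supports of the $C_c$. Put
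\[
q(x,\zeta)=\sum_{c,y}\Big\lfloor g(x-y)\,C_c\big(\tfrac{x-y}M\big)\Big\rfloor c(y,\zeta)
+\Big\lfloor M^{-1/2}\sqrt{g(x)g(x+\zeta)}\;\psi\big(\tfrac{x+\zeta/2}M\big)\Big\rfloor .
\]
The first sum is an integer combination of translated circulations. The second term is invariant under the reversal $(x,\zeta)\mapsto(x+\zeta,-\zeta)$, so it is a circulation too. By \eqref{eq:decomp},
\begin{equation}\label{eq:q}
q(x,\zeta)=g(x)\,h_M(x/M,\zeta)+O(1),
\end{equation}
where $h_M=\chi P_\beta(\zeta)+M^{-1/2}e^{\beta\cdot\zeta/2}\psi+O(1/M)$ in $C^k([0,1]^n)$. Both terms in \eqref{eq:q} vanish unless $x/M$ lies in a fixed compact subset of $(0,1)^n$, where $g(x)$ is exponentially large. It follows that $q\geq0$ for large $M$. Indeed, $h_M$ is at least a positive constant times $M^{-1/2}$ near the supports of the $C_c$, and elsewhere the first sum vanishes.

In the symmetric case, replace $q(x,\zeta)$ by $\lfloor\frac12(q(x,\zeta)+q(x+\zeta,-\zeta))\rfloor$. This flow is reversal invariant. Since $e^{\beta\cdot\zeta}P_\beta(-\zeta)=P_\beta(\zeta)$, it still satisfies \eqref{eq:q} with $h_M\to\chi P$ in $C^k$.

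In both cases, redefine the loops by $q(x,0)=g(x)-\sum_{\zeta\neq0}q(x,\zeta)$. This is nonnegative for large $M$, because $\sup_\beta\sum_{\zeta\neq0}\chi P_\beta(\zeta)<1$. The flow out of each $x$ and the flow into it are now both equal to $g(x)$.

{\bf The permutation:} Partition the basis states with $\mathbf K=x$ into outgoing parts of sizes $q(x,\zeta)$, and also into incoming parts of sizes $q(x-\zeta,\zeta)$. Let $U$ map the outgoing part of each edge bijectively onto its incoming part. In the symmetric case, take the incoming part of an edge to be the outgoing part of its reverse, use mutually inverse bijections, and use the identity on loops. Then $U$ is an involution.

We have $m_U=\sum_\zeta P^M_\beta(\zeta)e^{\alpha\cdot\zeta}$, where
\[
P^M_\beta(\zeta)=\sum_xq(x,\zeta)\prod_ip_i^{x_i}(1-p_i)^{M-x_i}.
\]
For $\zeta\neq0$, the first term of \eqref{eq:q} contributes the Bernstein polynomial of $h_M(\cdot,\zeta)$. The second contributes a term which is exponentially small in $C^k(W)$. The Bernstein operators are uniformly bounded on $C^k([0,1]^n)$ and converge strongly to the identity. Hence $P^M_\beta(\zeta)\to P_\beta(\zeta)$ in $C^k(W)$. The case $\zeta=0$ follows because both laws have mass one.
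\end{proof}

{\bf The periodically driven machine:} Choose a self-adjoint $V$ commuting with $K$ such that $e^{-\ii V}=U$. If $U$ is an involution, take the real matrix $V=\frac\pi2(\Un-U)$. Subtracting a function of $K$, we make $V$ traceless on each eigenspace of $K$. This multiplies $U$ by a phase on each eigenspace and does not change $m_U$.

Let $\dd_w$ be the deformed generator of the resets of the $nM$ qubits, all at rate $\gamma$. Let $f$ be a Fej\'er kernel, normalized by $\int_{-\pi}^\pi f=1$. Define the propagator $\uu$ by
\[
\partial_t\,\uu(s,t)=\uu(s,t)\big(\dd_w+\ii f(t)[V,\bullet]\big),\qquad\uu(s,s)=\id .
\]
It is positivity improving for $t>s$, because its Dyson expansion contains the histories in which all qubits are reset within an arbitrarily short time. Write $e^{2\pi\lambda(w)}$ for the spectral radius of $\uu(-\pi,\pi)$.

\begin{lem}\label{lem:periodic}
For suitable $\gamma$ and $f$, the function $2\pi\lambda$ is arbitrarily close to $\log m_U$ in $C^k(W)$.
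\end{lem}

\begin{proof}
Expand $\uu(-\pi,\pi)$ in powers of $\dd_w$. As the degree of $f$ grows, $\int_{-\pi}^tf$ tends to the Heaviside function. By dominated convergence,
\[
\uu(-\pi,\pi)\to e^{\pi\dd_w}\circ(U^*\bullet U)\circ e^{\pi\dd_w}.
\]
The map $A\mapsto e^{\alpha\cdot\mathbf K/2}Ae^{\alpha\cdot\mathbf K/2}$ conjugates $\dd_{0,\beta}$ to $\dd_{\alpha,\beta}$. Hence, as $\gamma\to\infty$,
\[
e^{\pi\dd_w}(A)\to e^{\alpha\cdot\mathbf K}\,\Tr(\rho_\beta e^{-\alpha\cdot\mathbf K}A).
\]
The double limit has rank one, with nonzero eigenvalue $m_U(w)>0$. Both convergences are uniform in a complex neighbourhood of $W$, so Lemma \ref{lem:zeros} applies to the characteristic polynomials.
\end{proof}

\subsection{A clock which exchanges no energy}

We fix $V,\gamma,f$ and remove the time dependence. Let $\hh$ be the space of the active qubits. The clock is $\C^d$, with basis $|1\rangle,\dots,|d\rangle$ and Hamiltonian $H_c=\sum_jj\kb jj$. It does not contribute to $K$. For a smooth periodic function $b(\phi)=\sum_m\hat b(m)e^{\ii m\phi}$ with values in $\mathcal B(\hh)$, write $\langle b\rangle=\hat b(0)$ and
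\[
\toep(b)=\sum_{j,l=1}^d\kb jl\otimes\hat b(j-l).
\]
The map $\toep$ is unital and positive, being the compression of a multiplication operator. Moreover $\ii[H_c,\toep(b)]=\toep(b')$. We take
\begin{equation}\label{eq:H}
H=H_c+\toep(fV).
\end{equation}
This is a real matrix if $V$ is.

The map $\toep$ is almost multiplicative, except near the edges $j=1$ and $j=d$. Although the clock is rarely there, those states could dominate the large deviations. We therefore add a noise which empties them quickly. Let $\varphi$ be the diagonal matrix with
\[
\varphi_j=\min\Big(1,\big(2-d^{-1/2}\operatorname{dist}(j,\{1,d\})\big)_+\Big),
\]
and put $\kappa=\kappa_0\varphi^2$ for a constant $\kappa_0>0$. Given $r>0$, attach to the first bath all the jumps
\begin{equation}\label{eq:noise}
\kb jl\quad\text{with rate}\quad\frac{r+\kappa_j+\kappa_l}{d}.
\end{equation}
They carry no energy and their rates are symmetric, so they satisfy detailed balance. With the resets of the active qubits they generate the full matrix algebra. We have thus defined a machine; let $e_{r,d}$ be its generating function.

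\begin{prop}\label{prop:clock}
If $\kappa_0$ is large enough, then $\lim_{r\to0}\lim_{d\to\infty}e_{r,d}=\lambda$ in $C^k(W)$.
\end{prop}

\begin{proof}
{\bf The ideal clock:} On continuous periodic functions with values in $\mathcal B(\hh)$, consider
\[
\ff b=b'+\dd_wb+\ii f[V,b],\qquad (e^{t\ff}b)(\phi)=\uu(\phi,\phi+t)\,b(\phi+t).
\]
Let $v_0>0$ be the dominant eigenvector of $\uu(-\pi,\pi)$, of trace one. The function $v(\phi)=e^{-\lambda(\pi-\phi)}\uu(\phi,\pi)v_0$ is smooth and periodic, and $\ff v=\lambda v$. There are constants with $0<c_0\leq v\leq c_1$ for all $\phi$ and all $w\in W$. We fix
\[
\kappa_0\geq4\norm f_\infty\norm V\,c_1/c_0 .
\]
The eigenvalue $\lambda$ of $\ff$ is isolated and algebraically simple. Indeed,
\[
(z-\ff)^{-1}=\big(1-e^{2\pi(\ff-z)}\big)^{-1}\int_0^{2\pi}e^{t(\ff-z)}dt ,
\]
and $e^{2\pi\ff}$ is the multiplication by maps conjugate to $\uu(-\pi,\pi)$, so the pole at $\lambda$ is simple. An eigenfunction is determined by its value at $\pi$, which must be a multiple of $v_0$.

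{\bf The evolution between two resets of the clock:} Fix $r$. Let $\tau=d^{-1}\Tr_{\C^d}$ and $\bar\kappa=d^{-1}\sum_j\kappa_j=O(d^{-1/2})$. Summing the jumps \eqref{eq:noise}, we find that the deformed generator is
\[
\call_w(A)=\gen(A)+(r+\kappa)\otimes\tau(A),
\]
where
\[
\gen(A)=\ii[H,A]+\dd_w(A)-\tfrac12\{r+\kappa+\bar\kappa,A\}+\Un\otimes\tau(\kappa A).
\]
The semigroup $e^{t\gen}$ is completely positive. With $o(1)$ understood in norm as $d\to\infty$, we have
\[
\gen(\toep(v))=(\lambda-r)\toep(v)+\Delta-\tfrac12\{\kappa,\toep(v)\}+o(1),
\qquad\Delta=\ii[\toep(fV),\toep(v)]-\toep(\ii[fV,v]).
\]
Let $\Pi$ be the projection on the states within distance $\sqrt d$ of the edges. The $(j,l)$ entry of $\toep(b_1b_2)-\toep(b_1)\toep(b_2)$ is $\sum_{m\notin[1,d]}\hat b_1(j-m)\hat b_2(m-l)$. Since the Fourier coefficients are summable, $\Delta=\Pi\Delta\Pi+o(1)$. Also $\norm\Delta\leq4\norm f_\infty\norm Vc_1$, so
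\[
\Delta\leq c_0\kappa_0\Pi+o(1).
\]
Next, $|\varphi_j-\varphi_l|\leq|j-l|/\sqrt d$, so $\norm{[\varphi,\toep(v)]}\leq d^{-1/2}\sum_m|m|\norm{\hat v(m)}$. Therefore
\[
\tfrac12\{\kappa,\toep(v)\}=\kappa_0\,\varphi\toep(v)\varphi+o(1)\geq c_0\kappa_0\Pi+o(1).
\]
Since $\toep(v)\geq c_0$, these estimates give $\gen(\toep(v))\leq(\lambda-r+o(1))\toep(v)$. By positivity of the semigroup,
\begin{equation}\label{eq:growth}
\norm{e^{t\gen}}\leq\frac{c_1}{c_0}\,e^{(\lambda-r+o(1))t}\qquad\text{for all }t\geq0 .
\end{equation}
Fix $w_0\in W$. For complex $w$ near $w_0$, the norm of $\gen_w-\gen_{w_0}$ is $O(|w-w_0|)$, uniformly in $d$. So \eqref{eq:growth} persists with exponent $\lambda(w_0)-r+o(1)+O(|w-w_0|)$.

{\bf The limit $d\to\infty$:} For $\operatorname{Re}z$ larger than this exponent, define a map on the fixed space $\mathcal B(\hh)$ by
\[
R_d(z)B=\int_0^\infty e^{-zt}\,\tau\big(e^{t\gen}((r+\kappa)\otimes B)\big)\,dt .
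\]
Then $\det(z-\call_w)=\det(z-\gen)\det(1-R_d(z))$, and the first factor does not vanish. We claim that
\begin{equation}\label{eq:R}
R_d(z)B\to R(z)B:=r\int_0^\infty e^{-(z+r)t}\langle e^{t\ff}B\rangle\,dt .
\end{equation}
For a trigonometric polynomial $b$, write $A_d\sim b$ if $\norm{A_d}$ is bounded and the trace norm of $A_d-\toep(b)$ is $o(d)$. The operator $\kappa$ has rank $O(\sqrt d)$. For trigonometric polynomials, $\toep(b_1b_2)-\toep(b_1)\toep(b_2)$ has bounded rank. Hence $(r+\kappa)\otimes B\sim rB$, and $A_d\sim b$ implies
\[
e^{\ii tH_c}A_de^{-\ii tH_c}\sim b(\cdot+t),\qquad
\gen(A_d)-\ii[H_c,A_d]\sim\dd_wb+\ii f[V,b]-rb,\qquad
\tau(A_d)\to\langle b\rangle .
\]
Expand $e^{t\gen}$ in powers of $\gen-\ii[H_c,\bullet]$, whose norm is bounded in $d$. Term by term we get
\[
\tau\big(e^{t\gen}((r+\kappa)\otimes B)\big)\to re^{-rt}\langle e^{t\ff}B\rangle .
\]
With \eqref{eq:growth}, this proves \eqref{eq:R}. By Vitali's theorem the convergence is locally uniform in $(z,w)$.

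For real $w$ and real $z>\lambda-r$, both $R(z)$ and $-R'(z)$ are positivity improving. So the spectral radius $\varrho(z)$ of $R(z)$ is a simple eigenvalue, and $\varrho'(z)<0$. Comparing $\Un$ with $v$ gives
\[
\frac{c_0}{c_1}\,\frac r{z+r-\lambda}\leq\varrho(z)\leq\frac{c_1}{c_0}\,\frac r{z+r-\lambda}.
\]
There is thus a unique $\lambda_r>\lambda-r$ with $\varrho(\lambda_r)=1$, and $\lambda_r=\lambda+O(r)$. It is a simple zero of $\det(1-R(z))$, and the largest real one. Apply Lemma \ref{lem:zeros} to $\det(1-R_d)$, with $z_1\in(\lambda-r,\lambda_r)$ and $z_2>\max(\lambda_r,\norm{\dd_{w_0}(\Un)})$. By \eqref{eq:apriori}, its largest zero in $[z_1,z_2]$ is $e_{r,d}$. By compactness, $e_{r,d}\to\lambda_r$ in $C^k(W)$.

{\bf The limit $r\to0$:} If $R(\lambda_r)B=B\neq0$, then $b=r(\lambda_r+r-\ff)^{-1}B$ satisfies $\langle b\rangle=B$ and
\[
\ff b+r(\langle b\rangle-b)=\lambda_rb .
\]
The operator on the left is a bounded perturbation of $\ff_{w_0}$, holomorphic in $(r,w)$. Near the simple eigenvalue $\lambda(w_0)$ it has a unique eigenvalue, which is holomorphic in $(r,w)$ near $(0,w_0)$ \cite[Chapter VII]{Kato}. Since $\lambda_r=\lambda+O(r)$, this eigenvalue is $\lambda_r$. Hence $\lambda_r\to\lambda$ in $C^k(W)$.
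\end{proof}

\subsection{Reduction to four-body interactions}

It remains to replace the noise \eqref{eq:noise} and the Hamiltonian \eqref{eq:H} by resets and four-body terms. One lemma serves both purposes. We write $\sigma^x,\sigma^y,\sigma^z$ for the Pauli matrices and $\partial_A=\ii[A,\bullet]$.

\begin{lem}\label{lem:elim}
Consider a machine whose jumps generate the full matrix algebra, with deformed generator $\call_w$. Let $A,B$ be self-adjoint operators commuting with $K$, and let $\omega\in\R$. Add a neutral qubit, reset at rate $\Gamma^2$, and add to the Hamiltonian
\[
\Gamma(A\otimes\sigma^x+B\otimes\sigma^y)+\tfrac12\omega\Gamma^2\,\Un\otimes\sigma^z .
\]
As $\Gamma\to\infty$, the generating function converges in $C^\infty$ to that of
\begin{equation}\label{eq:eff}
\call_w+\frac{\partial_A^2+\partial_B^2+\omega\,\partial_{\ii[A,B]}}{1+\omega^2}.
\end{equation}
\end{lem}

\begin{proof}
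The new deformed generator is $\Gamma^2\mathcal A+\Gamma\mathcal V+\call_w$, where $\mathcal A$ acts on the new qubit only. Let $\mathcal P$ be the projection on the operators $O\otimes\Un$ given by the normalized partial trace. It commutes with $\call_w$, and $\mathcal{AP}=\mathcal{PA}=\mathcal{PVP}=0$. On $\ker\mathcal P$ the map $\mathcal A$ is invertible, with
\[
-\mathcal A^{-1}\sigma^x=\frac{\sigma^x-\omega\sigma^y}{1+\omega^2},\qquad
-\mathcal A^{-1}\sigma^y=\frac{\sigma^y+\omega\sigma^x}{1+\omega^2}.
\]
For bounded $z$ and large $\Gamma$, the block of $z-\Gamma^2\mathcal A-\Gamma\mathcal V-\call_w$ on $\ker\mathcal P$ is invertible. Its Schur complement converges to $z-\call_w+\mathcal{PVA}^{-1}\mathcal{VP}$, locally uniformly for complex $(z,w)$. We have
\[
\mathcal V(O\otimes\Un)=\partial_AO\otimes\sigma^x+\partial_BO\otimes\sigma^y,\qquad
\mathcal{PV}(O\otimes\sigma^x)=\partial_AO\otimes\Un,\qquad
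\mathcal{PV}(O\otimes\sigma^y)=\partial_BO\otimes\Un .
\]
Since $[\partial_A,\partial_B]=\partial_{\ii[A,B]}$, the limit is $z$ minus \eqref{eq:eff}. By \eqref{eq:apriori} the generating functions are bounded uniformly in $\Gamma$. Lemma \ref{lem:zeros}, applied to the determinant of the Schur complement, concludes.
\end{proof}

The lemma gives two operations, each of which changes the generating function by arbitrarily little in $C^k(W)$.
\begin{enumerate}
\item[(i)] Taking $\omega=0$, a term $\partial_A^2$ of the generator can be replaced by a Hamiltonian term proportional to $A\otimes\sigma^x$, or to $A\otimes\sigma^y$.
\item[(ii)] Multiplying $A$ and $B$ by $\sqrt\omega$ and taking $\omega$ large, a Hamiltonian term proportional to $\ii[A,B]$ can be replaced by terms proportional to $A\otimes\sigma^x$, $B\otimes\sigma^y$ and $\sigma^z$.
\end{enumerate}
We may also add uncoupled neutral qubits, which does not change the generating function.

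Call an operator on qubits \emph{homogeneous} if it is self-adjoint, commutes with $K$, and has a real or a purely imaginary matrix. The \emph{reducible} operators are the homogeneous operators obtained by finitely many applications of the following rules.
\begin{itemize}
\item A homogeneous operator acting on at most four qubits is reducible.
\item A real linear combination of reducible operators, all real or all imaginary, is reducible.
\item $\ii[A,B]$ is reducible if $A\otimes\sigma$ and $B\otimes\sigma$ are reducible for each Pauli matrix $\sigma$ on a new neutral qubit.
\end{itemize}
By induction on these rules, using (ii), a reducible term in the Hamiltonian of a qubit machine can be replaced by four-body terms with an arbitrarily small error. A real term can be replaced by real terms. Indeed, if $\ii[A,B]$ is real and nonzero, then one of $A,B$ is real and the other is imaginary, and we couple the real one to $\sigma^x$.

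A \emph{string} is a tensor product of Pauli matrices on a nonempty set of neutral qubits.

\begin{lem}\label{lem:reducible}
Let $A$ be a homogeneous operator on the active qubits. Then $A\otimes S$ is reducible for every string $S$. If $A$ is traceless on each eigenspace of $K$, then $A$ itself is reducible.
\end{lem}

\begin{proof}
Let $\sigma,\sigma',\sigma''$ be the three Pauli matrices on one qubit, in some order. A string of length $m\geq5$ can be written $S_1\sigma S_2$, with $S_1$ of length $2$. It is proportional to $\ii[S_1\sigma',\sigma''S_2]$. With one more Pauli matrix, the two entries have lengths $4$ and $m-1$. By induction all strings are reducible.

Let $\mathfrak S$ be the set of homogeneous $A$ for which the first assertion holds. It contains those which act on at most two qubits, because $A\otimes\sigma S$ is proportional to $\ii[A\otimes\sigma',\sigma''S]$, where $S$ may be empty. For $A,B\in\mathfrak S$ we have
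\[
\{A,B\}\otimes\sigma S=\pm\ii[A\otimes\sigma',B\otimes\sigma''S],\qquad
\ii[A,B]\otimes S=\ii[A\otimes\sigma_0^x,B\otimes\sigma^x_0S],
\]
where $0$ labels an additional neutral qubit and $S$ may again be empty. So $\{A,B\}$ and $\ii[A,B]$ belong to $\mathfrak S$, and $\ii[A,B]$ is itself reducible.

The complex span of $\mathfrak S$ is therefore an algebra. It contains the identity, the projections $\kb11_q$ and the transpositions of qubits, so it is the whole commutant of $K$. Taking self-adjoint parts, and then real or imaginary parts, gives the first assertion. The second follows in the same way, since a traceless Hermitian matrix is a sum of commutators $\ii[A,B]$ of Hermitian matrices.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply successively Propositions \ref{prop:law} and \ref{prop:perm}, Lemma \ref{lem:periodic} and Proposition \ref{prop:clock}, with $d$ a power of $2$. This makes $\frac{2\pi}Te_{r,d}$ arbitrarily close to $e$ in $C^k(W)$.

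View the clock as a register of neutral qubits, and reset each of them at a small rate. This perturbs a simple eigenvalue, so the change is small in $C^k(W)$. From now on every qubit is reset, and Lemma \ref{lem:elim} applies at each step.

A pair of jumps $L,L^*$ with the same rate $c$ contributes $\frac c4(\partial_{L+L^*}^2+\partial^2_{\ii(L-L^*)})$ to the generator, and a single self-adjoint jump $L$ contributes $\frac c2\partial_L^2$. So the noise \eqref{eq:noise} is a sum of terms $\partial_A^2$, with $A$ homogeneous and acting on neutral qubits. Remove them one at a time by operation (i), choosing the Pauli matrix which makes the new term real.

We obtain a qubit machine. Up to a constant, its Hamiltonian is a real linear combination of $V$, of real strings $S$, and of products $V\otimes S$ with $S$ a real string. Split $V$ into its two homogeneous parts, which are traceless on each eigenspace of $K$. By Lemma \ref{lem:reducible} all the terms are reducible, so we can replace them by four-body terms.

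Finally, multiply the Hamiltonian and all the rates by $2\pi/T$. In the symmetric case $V$ is real and every step preserves reality, so the machine is TRI. Letting $W$ and $k$ grow proves the theorem.
\end{proof}

\section{Cumulants and large deviations of the energy fluxes}

In this section we translate Theorem \ref{theo:main} into statements on cumulants, rate functions and mean fluxes. We then identify a class of machines for which a further law does hold.

\subsection{Exact values of the cumulants and response coefficients}

As long as only finitely many derivatives are prescribed, the approximation can be made exact.

\begin{theo}\label{theo:jets}
Let $e$ be admissible, and assume that its Hessian in $\alpha$ is everywhere positive definite on $E$. For any finite set of points $(\alpha,\beta)$ and any $k$, there is a four-body qubit machine whose generating function has the same derivatives as $e$, of orders $0$ to $k$, at these points. If $e$ is symmetric, the machine can be chosen TRI.
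\end{theo}

\begin{proof}
Let $\mathfrak j$ be the linear map which sends a function to this finite list of derivatives. Let $\mathcal C_0$ be the image of the generating functions of four-body qubit machines, and $\mathcal C_1$ the image of the admissible functions. Both sets are convex: generating functions add under tensor products and are multiplied by a positive constant under a change of the time unit. By Theorem \ref{theo:main}, $\mathcal C_0\subset\mathcal C_1\subset\overline{\mathcal C_0}$. So the two sets have the same relative interior \cite[Corollary 6.3.1]{Roc}.

Let $\chi$ be a smooth compactly supported function of $(\theta,\beta)=(\bar\alpha+\bar\beta/2,\beta)$, even in $\theta$ and equal to $1$ near the given points. For any admissible $\tilde e$, the function $e+t\chi(e-\tilde e)$ is admissible for small $t>0$, by the assumption on the Hessian. Thus every segment of $\mathcal C_1$ ending at $\mathfrak je$ can be prolonged in $\mathcal C_1$. It follows that $\mathfrak je$ lies in the relative interior \cite[Theorem 6.4]{Roc}, hence in $\mathcal C_0$. The same argument applies to symmetric functions and TRI machines.
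\end{proof}

At fixed temperatures out of equilibrium, even the Gallavotti--Cohen symmetry puts no constraint on a finite list of cumulants beyond the second principle.

\begin{theo}\label{theo:cumulants}
Fix $\beta^0\in\R^n$ and $J\in E$ with $\beta^0\cdot J>0$. Let $D$ be a positive definite quadratic form on $E$, and let $C_3,\dots,C_k$ be arbitrary symmetric tensors on $E$, of orders $3,\dots,k$. There is a TRI four-body qubit machine whose first $k$ cumulants at $\beta^0$ are exactly $J,D,C_3,\dots,C_k$.
\end{theo}

\begin{proof}
Let $\theta_0=\bar\beta^0/2$. For $\theta\in E$, write $v=\theta-\theta_0$ and
\[
g(\theta)=J\cdot v+\eta\sqrt{\eta^2+D(v,v)}-\eta^2 .
\]
The Hessian of $g$ is everywhere positive definite. At $\theta_0$ its value is $0$, its gradient is $J$ and its Hessian is $D$. For small $\eta>0$ we have $g(-\theta_0)=-\beta^0\cdot J+O(\eta)<0$.

Let $\mu$ be smooth, even, convex, and equal to the absolute value outside a small interval. Put
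\[
\Lambda(\theta)=\tfrac12\Big(g(\theta)+g(-\theta)+\mu\big(g(\theta)-g(-\theta)\big)\Big).
\]
This function is even and equals $g$ near $\theta_0$. Its Hessian is positive definite, since $|\mu'|\leq1$ and $\mu''\geq0$.

To fix the higher derivatives at $\theta_0$, add $\chi(v/\epsilon)\pi(v)$ and its image under $\theta\mapsto-\theta$. Here $\chi$ is a cutoff equal to $1$ near $0$, and $\pi$ is the required polynomial, which vanishes to third order. The Hessian changes by $O(\epsilon)$ near $\pm\theta_0$, so it remains positive definite for small $\epsilon$. Theorem \ref{theo:jets} now applies to the symmetric admissible function
\begin{equation}\label{eq:fromLambda}
e(\alpha,\beta)=\Lambda(\bar\alpha+\bar\beta/2)-\Lambda(\bar\beta/2).\qedhere
\end{equation}
\end{proof}

\subsection{Rate functions and mean fluxes}

Rate functions are infinite outside $E$, so we regard them as functions on $E$.

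\begin{prop}\label{prop:rate}
Fix $\beta^0$. Let $I:E\to[0,\infty)$ be convex, vanish at some point, and satisfy $I(-\zeta)=I(\zeta)+\beta^0\cdot\zeta$. Then $I$ is a locally uniform limit of rate functions at $\beta^0$ of TRI four-body qubit machines.
\end{prop}

\begin{proof}
Let $\theta_0=\bar\beta^0/2$ and $\Lambda(\theta)=\max_{|\zeta|\leq R}\big((\theta-\theta_0)\cdot\zeta-I(\zeta)\big)$. This function is finite, convex and even, and $\Lambda(\theta_0)=0$ for large $R$. Mollify it with an even kernel and apply Theorem \ref{theo:main} to \eqref{eq:fromLambda}. We get machines with $e_j(\cdot,\beta^0)\to\Lambda(\cdot+\theta_0)$ locally uniformly on $E$.

For $|\zeta|\leq R-1$, the concave function $\alpha\mapsto\alpha\cdot\zeta-\Lambda(\alpha+\theta_0)$ on $E$ has maximum $I(\zeta)$, and it is at most a constant minus $|\alpha|$. By concavity, the maxima of $\alpha\cdot\zeta-e_j(\alpha,\beta^0)$ are attained in a fixed ball for large $j$. Hence they converge to $I(\zeta)$, uniformly for $|\zeta|\leq R-1$. It remains to let $R\to\infty$.
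\end{proof}

The result of \cite{And} on mean fluxes uses a different machine for each $\beta$. One machine can in fact approach a prescribed flux at all temperatures in a compact set, and time-reversal invariance adds only the Onsager relations.

\begin{prop}
Let $J:\R^n\to E$ be smooth, with $\beta\cdot J(\beta)\geq0$ for all $\beta$. Then $J$ is a $C^\infty$ limit of mean fluxes of four-body qubit machines. These can be chosen TRI if and only if the matrix $(\partial J_i/\partial\beta_j)$ is symmetric whenever $\bar\beta=0$.
\end{prop}

\begin{proof}
At points where $\bar\beta=0$, the inequality forces $J$ to vanish and its derivative $G_0$ along $E$ to have a nonnegative symmetric part. Adding a small multiple of $\bar\beta$, we may assume that this part is positive definite, and that $\beta\cdot J>0$ when $\bar\beta\neq0$.

We look for smooth operators $G(\beta)$ on $E$, with nonnegative symmetric part, such that $J=G\bar\beta$. These conditions are convex, so by a partition of unity it suffices to find $G$ locally. Where $\bar\beta\neq0$, take $G=JJ^{\mathsf t}/(\beta\cdot J)$.

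Near $\bar\beta=0$, Taylor's formula writes $J-G_0\bar\beta$ as a finite sum of terms $(x\cdot\bar\beta)(y\cdot\bar\beta)\,u(\beta)$, with $x,y\in E$ and $u$ smooth. With $x\odot y=\frac12(xy^{\mathsf t}+yx^{\mathsf t})$, such a term equals
\[
\big((x\cdot\bar\beta)\,y\odot u+(y\cdot\bar\beta)\,x\odot u-(u\cdot\bar\beta)\,x\odot y\big)\bar\beta .
\]
So we can take for $G$ the sum of $G_0$ and of a symmetric matrix of size $O(|\bar\beta|)$.

The function $e=\bar\alpha\cdot G(\beta)(\bar\alpha+\bar\beta)$ is admissible, with mean flux $J$. It is symmetric if $G_0$ is, and Theorem \ref{theo:main} applies. Conversely, differentiating the Gallavotti--Cohen symmetry at equilibrium gives $2\,\partial J_i/\partial\beta_j=D_{ij}$, which is symmetric.
\end{proof}

\subsection{The case of a stationary state commuting with the Hamiltonian}

Fix a machine and $\beta$. Let $\rho$ be the stationary state, and let $\call_i$ be the part of the undeformed generator due to the $i$-th bath. Then $J_i=-\Tr(\rho\call_i(K))$. We write $\Sigma=\beta\cdot J$.

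\begin{theo}\label{theo:commuting}
Assume $\Sigma>0$, and let $\ell>0$ be the dominant eigenvector of $\call_{\alpha,\beta}$. Then
\[
e(\alpha,\beta)\geq\alpha\cdot J+\frac{\big(\alpha\cdot J-\Tr(\ii[\rho,H]\log\ell)\big)^2}\Sigma .
\]
In particular, if $[H,\rho]=0$, then for all $\alpha$,
\[
e(\alpha,\beta)\geq\alpha\cdot J+\frac{(\alpha\cdot J)^2}\Sigma,\qquad D(\alpha,\alpha)\geq\frac{2(\alpha\cdot J)^2}\Sigma .
\]
\end{theo}

The condition $[H,\rho]=0$ holds whenever $H$ is a function of $K$, however degenerate $K$ may be. For Markov chains the result is the bound of \cite{GHPE}. The same commutator governs the kinetic uncertainty relation of \cite{PPL}. The proof combines the metric of Carlen and Maas \cite{CM} with Lieb's concavity theorem \cite{Lieb}.

\begin{proof}
By uniqueness, $\rho$ and $\ell$ commute with $K$. We work in the commutant of $K$, which is preserved by each $\call_i$. On this algebra,
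\begin{equation}\label{eq:gauge}
\call_{\alpha,\beta}(A)=\ii[H,A]+\sum_ie^{\alpha_iK}\call_i(e^{-\alpha_iK}A),\qquad
\call_i^*(A)=e^{-\beta_iK}\call_i(e^{\beta_iK}A).
\end{equation}
Write $\log'_A$ for the differential of the logarithm at $A>0$. It is symmetric for the trace pairing, and $\log'_{e^{sK}A}(e^{sK}B)=\log'_A(B)$.

{\bf The metric:} For $\omega>0$ and self-adjoint $x,y$, define the nonnegative Hermitian form
\[
Q^i_\omega(x,y)=\frac12\sum_{a:\,i(a)=i}\gamma_a\int_0^1e^{-s\beta_i\delta_a}\Tr\big([x,L_a]^*\,\omega^s\,[y,L_a]\,\omega^{1-s}\big)ds .
\]
For $y=\log\omega+\beta_iK$, the operator $e^{-s\beta_i\delta_a}\omega^s[y,L_a]\omega^{1-s}$ is the derivative in $s$ of $e^{-s\beta_i\delta_a}\omega^sL_a\omega^{1-s}$. Integrating, and exchanging $a$ and $a'$ in one of the two resulting sums, we get
\begin{equation}\label{eq:chain}
Q^i_\omega(x,\log\omega+\beta_iK)=-\Tr\big(\omega\call_i(x)\big).
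\end{equation}

{\bf An inequality for each bath:} By Lieb's theorem, $\omega\mapsto\Tr(X^*\omega^sX\omega^{1-s})$ is concave for $0\leq s\leq1$. Being homogeneous of degree one, it is superadditive. Hence
\[
Q^i_\rho(x,x)\leq\frac d{dt}\Big|_{t=0}Q^i_{\omega+t\rho}(x,x).
\]
Choose $\omega=e^{x-\beta_iK}$ and differentiate \eqref{eq:chain} along $\omega+t\rho$. The right-hand side above is then
\[
-\Tr(\rho\call_i(x))-Q^i_\omega(x,\log'_\omega\rho).
\]
By \eqref{eq:chain} again, and then by \eqref{eq:gauge},
\[
-Q^i_\omega(x,\log'_\omega\rho)=\Tr\big(\omega\call_i(\log'_\omega\rho)\big)=\Tr\big(\rho\log'_\omega(\call_i^*\omega)\big)=\Tr\big(\rho\log'_{e^x}(\call_ie^x)\big).
\]
We have proved
\begin{equation}\label{eq:key}
\Tr\big(\rho\log'_{e^x}(\call_ie^x)\big)\geq\Tr(\rho\call_i(x))+Q^i_\rho(x,x).
\end{equation}

{\bf Summing over the baths:} Put $x_i=\log\ell-\alpha_iK$, $y_i=\log\rho+\beta_iK$ and $c=\Tr(\ii[\rho,H]\log\ell)$. Stationarity of $\rho$ and \eqref{eq:chain} give
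\[
-\sum_iQ^i_\rho(x_i,y_i)=\sum_i\Tr(\rho\call_i(x_i))=\alpha\cdot J-c,\qquad\sum_iQ_\rho^i(y_i,y_i)=\Sigma .
\]
Apply $\Tr(\rho\log'_\ell(\bullet))$ to the eigenvalue equation for $\ell$. By \eqref{eq:gauge} and \eqref{eq:key},
\[
e(\alpha,\beta)=c+\sum_i\Tr\big(\rho\log'_{e^{x_i}}(\call_ie^{x_i})\big)\geq\alpha\cdot J+\sum_iQ^i_\rho(x_i,x_i).
\]
By the Cauchy--Schwarz inequality, the last sum is at least $(\alpha\cdot J-c)^2/\Sigma$. The bound on $D$ follows by expanding at $\alpha=0$.
\end{proof}

\subsection{The example of the quantum fridge}

Take three baths with $\beta_1<\beta_2<\beta_3$, and ask that the coldest one lose energy at unit rate: $J_3=-1$. The vector $J\in E$ is then determined by the entropy production $\Sigma>0$. The coefficient of performance is
\[
\frac{J_3}{J_1}=\frac{\beta_2-\beta_1}{\beta_3-\beta_2+\Sigma},
\]
which tends to the Carnot value as $\Sigma\to0$.

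A thermal quasi-free fermionic semigroup cannot perform this task at all \cite{And}. For a machine with $[H,\rho]=0$, Theorem \ref{theo:commuting} gives $D_{33}\geq2/\Sigma$, so the noise diverges in the Carnot limit. By Theorem \ref{theo:cumulants}, a TRI four-body qubit machine attains every pair $\Sigma>0$, $D_{33}>0$.

The large deviations can be suppressed as well. For a TRI machine with mean flux $J$ we have $I(J)=0$ and $I(-J)=\Sigma$. By convexity, $I(tJ)\leq\Sigma(1-t)/2$ for $|t|\leq1$. Conversely, for every $R>|\beta|/2$, Proposition \ref{prop:rate} applies to
\[
I(\zeta)=\frac{\Sigma-\beta\cdot\zeta}2+R\operatorname{dist}\big(\zeta,[-J,J]\big).
\]
So the bound on the segment $[-J,J]$ can be approached while the fluctuations away from this segment are suppressed at an arbitrarily large exponential rate.

\end{document}
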